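\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title[Couvreur's codes by elementary counting]{Couvreur's codes on rational surfaces by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couvreur computed the parameters of three families of codes on the projective plane blown up at a point of degree $3$. They include a $[57,12,34]$ code over $\F_7$ and a $[91,18,53]$ code over $\F_9$. His proof rests on the Homma--Kim bound for plane curves. We give a short self-contained proof, in which the bound on the minimum distance comes from a double count and from counting the roots of a polynomial in one variable. The same tools give the exact parameters of his codes on the elliptic quadric and on a second blow up of the plane.
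\end{abstract}

\maketitle

\section*{Introduction}

Finding the minimum distance of a code on a surface amounts to finding the curve with the most rational points in a linear system. In \cite{C}, Couvreur studies this problem on three rational surfaces: an elliptic quadric $X$ and two blow ups $Y$ and $Z$ of the plane. His main result concerns the codes on $Z$ given by the plane curves of degree $d=3,4,5$ through a closed point of degree $3$ which lies on no rational line. Their parameters are
\[
\Big[\,q^2+q+1,\ \tbinom{d+2}{2}-3,\ q^2-(d-2)q-1\,\Big].
\]
The cases $(d,q)=(4,7)$ and $(5,9)$ improved the tables of best known codes.

The difficulty lies in one inequality: a plane curve of degree $d$ which is not a union of rational lines has at most $(d-1)q+2$ rational points. In \cite{C}, and again in the later work of Datta \cite[\S 4]{D}, it is deduced from Homma and Kim's solution of Sziklai's conjecture. That solution occupies three articles \cite{HK1,HK2,HK3} and uses the St\"ohr--Voloch bound and the theory of Frobenius nonclassical curves. The codes with $d=3$ were also revisited by Little and Schenck \cite{LS}.

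The present article proves the inequality from scratch for $d\leq 5$, which is all that these codes require. We start from Segre's bound \cite{S}, weaker than that of Homma and Kim but provable in a few lines. Applied component by component, it misses only one configuration, a quartic together with a line, for which it allows $4q+3$ points. Over $\F_9$ this gives the distance $52$, the record which Couvreur beat. The extra point can only occur if the quartic has no rational point on the line. In that case a \emph{nonrational} intersection point provides a coordinate which turns the equation of the quartic into a polynomial of degree at most $3q+1$ in one variable, and the extra point is ruled out.

This last step (Lemma \ref{external}) and the resulting proof of Corollary \ref{key} are our contribution. The passage to one variable is not new. It underlies the cyclic description of Reed--Muller codes \cite{KLP}, and Couvreur and Duursma \cite{CD} applied it to the elliptic quadric. The shapes of the extremal curves on $Y$ and $Z$ are taken from \cite{C}. We use no result of \cite{C}, no bound of Weil or St\"ohr--Voloch type, and no computer calculation.

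\subsection*{Outline of the article}
Section \ref{S1} proves the bounds on plane curves. Section \ref{S2} deals with $X$, and Section \ref{S3} with $Y$ and $Z$. The main result is Theorem \ref{main}. Its whole proof is in \S\ref{bounds} and \S\ref{secZ}; the surfaces $X$ and $Y$ are included so that all the codes of \cite{C} are covered.

\section{Prerequisites}\label{S1}

\subsection{Notations}
Points, lines and forms are called \emph{rational} if they are defined over $\F_q$, and $\varphi$ is the Frobenius map. For a form $F\in\F_q[x,y,z]$, we write $N(F)$ for the number of its zeros in $\P^2(\F_q)$. A rational line is \emph{external} to $F$ if it contains none of these zeros.

To build words of minimum weight we use the classification of conics over $\F_q$ (see \cite{H}): a conic either splits into lines over $\F_{q^2}$, or is smooth and has $q+1$ rational points, no three of them collinear.

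\subsection{Codes on surfaces and their parameters}\label{param}
Let $V$ be a smooth projective surface with $n$ rational points and let $\L$ be a line bundle on $V$. Evaluating the global sections of $\L$ at these points gives a code $C_L(V,\L)$, well defined up to scaling each coordinate. Let $M$ be the largest number of rational zeros of a nonzero section. If $M<n$, then evaluation is injective and the parameters are
\[
[\,n,\ \dim H^0(V,\L),\ n-M\,].
\]

\subsection{Bounds for plane curves}\label{bounds}
The first bound and the method of counting along tangent lines are classical.

\begin{thm}[Segre {\cite[Teorema II, p.~30]{S}}]\label{segre}
If a form $F\in\F_q[x,y,z]$ of degree $d\geq 2$ has no rational linear factor, then
\[
N(F)\leq (d-1)q+\lfloor d/2\rfloor .
\]
\end{thm}

\begin{proof}
Let $S$ be the set of rational zeros of $F$, and assume $N=\sharp S>0$. On every rational line, $F$ has at most $d$ zeros counted with multiplicity. For each $a\in S$, choose a rational line $T_a$ on which $a$ is a multiple zero: the tangent if $a$ is a smooth point, any rational line through $a$ otherwise. Let $k=\min_a\sharp(T_a\cap S)$.

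Take a point $a$ reaching this minimum. Each of the $q$ rational lines through $a$ other than $T_a$ has at most $d-1$ further points of $S$. Hence
\begin{equation}\label{first}
N\leq (d-1)q+k.
\end{equation}
There are at least $kN$ pairs $(a,b)\in S^2$ with $b\in T_a$, so some $b\in S$ lies on $T_a$ for at least $k$ points $a$. Count the zeros of $F$ on the $q+1$ rational lines through $b$. The point $b$ occurs $q+1$ times, every other point of $S$ occurs once, and at least $k$ of these $N+q$ occurrences are multiple zeros. Thus $N+q+k\leq d(q+1)$, that is,
\begin{equation}\label{second}
N\leq (d-1)q+d-k.
\end{equation}
Add (\ref{first}) and (\ref{second}).
\end{proof}

Given $\theta\in\overline{\F}_q\setminus\F_q$, set
\begin{equation}\label{uv}
u=x-\theta y,\qquad v=x-\theta^q y.
\end{equation}
These linear forms are independent, so any polynomial in $x,y$ can be written as a polynomial in $u,v$ over $\overline{\F}_q$.

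\begin{lem}\label{subst}
A nonzero polynomial $f=\sum c_{ij}u^iv^j$ of degree less than $q$ in $u$ has at most $\max\{i+qj \mid c_{ij}\neq 0\}$ zeros $(x,y)\in\F_q^2$.
\end{lem}

\begin{proof}
On $\F_q^2$ the function $u$ is injective and $v=u^q$. So the zeros of $f$ give distinct roots of $\sum c_{ij}T^{i+qj}$. This polynomial is nonzero, because the exponents $i+qj$ with $0\leq i<q$ are distinct.
\end{proof}

\begin{lem}\label{external}
If a form $G\in\F_q[x,y,z]$ of degree $e\geq 1$ has an external line, then
\[
N(G)\leq (e-1)q+1.
\]
\end{lem}

\begin{proof}
Take the line to be $z=0$. Then $N(G)$ is the number of zeros of $f=G(x,y,1)$ in $\F_q^2$. In particular $N(G)\leq q^2$, and we may assume $e\leq q$.

The part of degree $e$ of $f$ is the binary form $G(x,y,0)$, which has no rational zero on $\P^1$. It therefore vanishes at some point $(\theta:1)$ with $\theta\notin\F_q$, and also at $(\theta^q:1)$. In the notation (\ref{uv}) it is divisible by $uv$, so neither $u^e$ nor $v^e$ occurs in $f$. Every monomial $u^iv^j$ of $f$ thus has $i,j\leq e-1<q$, and
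\[
i+qj=(i+j)+(q-1)j\leq e+(q-1)(e-1)=(e-1)q+1.
\]
Apply Lemma \ref{subst}.
\end{proof}

\begin{cor}\label{key}
If a nonzero form $F\in\F_q[x,y,z]$ of degree $d$, with $2\leq d\leq 5$, is not a product of rational linear forms, then
\[
N(F)\leq (d-1)q+2.
\]
\end{cor}

\begin{proof}
We use induction on $d$. If $F$ has no rational linear factor, which is always so for $d=2$, apply Theorem \ref{segre}. Otherwise $F=LG$, where $L$ is a rational linear form and $G$ is not a product of such forms. If the line $L=0$ contains a rational zero of $G$, then by induction
\[
N(F)\leq q+N(G)\leq q+(d-2)q+2.
\]
If it does not, then by Lemma \ref{external}
\[
N(F)=q+1+N(G)\leq q+1+(d-2)q+1. \qedhere
\]
\end{proof}

\section{Codes on the elliptic quadric}\label{S2}

\subsection{Earlier work}
For $q\geq 5$, Couvreur \cite[\S 2]{C} shows that $C_L(X,\O_X(3))$ has length $q^2+1$, dimension $16$ and minimum distance at least
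\[
q^2+1-\max\big(3q+3,\ \min(4q,\ q+1+4\lfloor 2\sqrt q\rfloor)\big).
\]
This follows from the case $s=3$ of the theorem below, which Couvreur and Duursma obtained by identifying the code with an extended BCH code. We give their argument in a direct form, without the BCH structure and the group action.

\subsection{Context}
Fix $\theta\in\F_{q^2}\setminus\F_q$ and let $Q(x,y)=uv$, with $u,v$ as in (\ref{uv}). In suitable coordinates, the elliptic quadric $X\subset\P^3$ has equation $x_0x_3=Q(x_1,x_2)$. Its rational points are $\infty=(0:0:0:1)$ and the points $(1:x:y:uv)$ with $(x,y)\in\F_q^2$.

\subsection{The code $C_L(X,\O_X(s))$}

\begin{thm}[Couvreur and Duursma \cite{CD}]
For $1\leq s<q$, the code $C_L(X,\O_X(s))$ is a $[q^2+1,\ (s+1)^2,\ q^2+1-s(q+1)]$ code.
\end{thm}

\begin{proof}
The sections are the forms $G$ of degree $s$ modulo the equation of $X$. They form a space of dimension $\binom{s+3}{3}-\binom{s+1}{3}=(s+1)^2$.

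For a nonzero section, $G(1,x,y,uv)$ is a nonzero polynomial of degree at most $s$ in each of $u$ and $v$, in which the coefficient of $u^sv^s$ is $G(0,0,0,1)$. By Lemma \ref{subst} it has at most $s(q+1)$ zeros in $\F_q^2$, and at most $s(q+1)-1$ if $G$ vanishes at $\infty$. Hence $M\leq s(q+1)<q^2+1$.

The norm $uv=u^{q+1}$ takes each value of $\F_q^\times$ exactly $q+1$ times on $\F_q^2$. So a product of $s$ distinct forms $x_3-\lambda x_0$ with $\lambda\in\F_q^\times$ has $s(q+1)$ rational zeros on $X$.
\end{proof}

\section{Codes on two blow ups of the plane}\label{S3}

\subsection{Blowing up a rational point and a point of degree $4$}

\subsubsection{Context}
Take two conjugate lines over $\F_{q^2}$, meeting at a rational point $O$, and a closed point $R$ of degree $4$ on their union. Choose coordinates so that $O=(0:0:1)$ and the lines are $u=0$ and $v=0$, with $\theta\in\F_{q^2}\setminus\F_q$ in (\ref{uv}). Then $R$ is the orbit of a point $r=(\theta:1:\rho)$ with $\rho\in\F_{q^4}\setminus\F_{q^2}$. The elements $1,\theta,\rho,\theta\rho$ form an $\F_q$--basis of $\F_{q^4}$. In particular, $r$ lies on no rational line.

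\begin{defn}[The surface $Y$ and the bundle $\mathcal F_4$]
The surface $Y$ is the blow up $\pi:Y\to\P^2$ of $O$ and $R$, with exceptional divisors $E_O$ and $E_R$. We set $\mathcal F_4=\pi^\star\O(4)\otimes\O_Y(-2E_O-E_R)$.
\end{defn}

The sections of $\mathcal F_4$ are the quartics $F=a_2z^2+a_3z+a_4$ with $F(r)=0$, where $a_i\in\F_q[x,y]$ is a form of degree $i$.

\subsubsection{The code $C_L(Y,\mathcal F_4)$}

\begin{thm}[Couvreur {\cite[\S 3.1]{C}}]
For $q\geq 3$, the code $C_L(Y,\mathcal F_4)$ is a $[(q+1)^2,\ 8,\ q^2-q-2]$ code.
\end{thm}

\begin{proof}
The strict transforms of the $q+1$ rational lines through $O$ will be called \emph{fibres}. They partition $Y(\F_q)$, so the length is $(q+1)^2$. The quartics $a_2z^2+a_3z+a_4$ form a space of dimension $12$. Evaluation at $r$ maps it onto $\F_{q^4}$, since $y^4,xy^3,y^3z,xy^2z$ go to $1,\theta,\rho,\theta\rho$. The kernel has dimension $8$. We conclude by \S\ref{param} and the next proposition, as $3q+3<(q+1)^2$.
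\end{proof}

\begin{prop}
For $q\geq 3$, the largest number of rational zeros of a nonzero section of $\mathcal F_4$ is $3q+3$.
\end{prop}

\begin{proof}
We count fibre by fibre, as in Hansen's method \cite{Ha}. On the fibre with direction $(x:y)$, parametrised by $(w:z)\mapsto(wx:wy:z)$, a section $F$ restricts to the binary quadratic form $w^{-2}F(wx,wy,z)$. If this form is identically zero on at most one fibre, there are at most $(q+1)+2q$ rational zeros.

Otherwise $F=L_1L_2G$, where $L_1,L_2$ define distinct rational lines through $O$ and $G$ is a conic through $r$. The two corresponding fibres give $2q+2$ zeros. On the other fibres, the zeros are those of $G(wx,wy,z)$, and there are at most $q+1$ of them:
\begin{itemize}
\item If $G(O)\neq 0$, they map to distinct rational points of the conic. As $G(r)=0$, the form $G$ has no rational linear factor, and $N(G)\leq q+1$ by Theorem \ref{segre}.
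\item If $G(O)=0$, then $G$ has the three zeros $O,r,r^{\varphi^2}$ on the line $u=0$. So $G$ is a scalar multiple of $uv$, and each of these fibres has the single zero $w=0$.
\end{itemize}

To reach $3q+3$ we need a smooth conic through $r$ with two external lines through $O$. Choose rational forms $b(x,y)$ and $c(x,y)$, of degrees $1$ and $2$, such that $z^2+b(\theta,1)z+c(\theta,1)$ is the minimal polynomial of $\rho$ over $\F_{q^2}$. The $q$ conics
\[
G_\lambda=z^2+bz+c-\lambda uv\qquad(\lambda\in\F_q)
\]
contain $r$ and avoid $O$. They are irreducible over $\F_{q^2}$, hence smooth. The rational line through $O$ with direction $(x:y)$, on which $uv\neq0$, is external to $G_\lambda$ exactly when $\lambda uv-c$ is not a value of the map $z\mapsto z^2+bz$ on $\F_q$.

For odd $q$, this map omits a value for each of the $q+1$ lines. For even $q$, the form $b$ is nonzero because the minimal polynomial is separable, and the map omits $q/2\geq 2$ values for each of the $q$ lines with $b(x,y)\neq 0$. In both cases there are more than $q$ pairs made of a conic $G_\lambda$ and an external line through $O$. So some $G_\lambda$ has two such lines.
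\end{proof}

\subsection{Blowing up a point of degree $3$}\label{secZ}

\subsubsection{Context}
Let $P=\{p,p^\varphi,p^{\varphi^2}\}$ be a closed point of degree $3$ of $\P^2$ lying on no rational line. Equivalently, $p$ has coordinates which form an $\F_q$--basis of $\F_{q^3}$.

\begin{defn}[The surface $Z$ and the bundles $\L_d$]
The surface $Z$ is the blow up $\pi:Z\to\P^2$ of $P$, with exceptional divisor $E$. We set $\L_d=\pi^\star\O(d)\otimes\O_Z(-E)$.
\end{defn}

The sections of $\L_d$ are the rational forms $F$ of degree $d$ with $F(p)=0$. Since $E$ has no rational point, $\pi$ identifies $Z(\F_q)$ with $\P^2(\F_q)$, and the section $F$ has $N(F)$ rational zeros.

\subsubsection{The codes $C_L(Z,\L_3)$, $C_L(Z,\L_4)$ and $C_L(Z,\L_5)$}

\begin{thm}[Couvreur {\cite[\S 3.2]{C}}]\label{main}
Let $d\in\{3,4,5\}$ and $q\geq d-1$. Then $C_L(Z,\L_d)$ has parameters
\[
\Big[\,q^2+q+1,\ \tbinom{d+2}{2}-3,\ q^2-(d-2)q-1\,\Big].
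\]
In particular, there are a $[57,12,34]$ code over $\F_7$ and a $[91,18,53]$ code over $\F_9$.
\end{thm}

\begin{proof}
The values of $x^d$, $x^{d-1}y$ and $x^{d-1}z$ at $p$ form a basis of $\F_{q^3}$. Hence $\dim H^0(Z,\L_d)=\binom{d+2}{2}-3$. A nonzero form vanishing at $p$ is not a product of rational linear forms, so Corollary \ref{key} gives
\[
M\leq (d-1)q+2<q^2+q+1.
\]
By \S\ref{param}, this proves the length, the dimension and the lower bound on the minimum distance. Proposition \ref{reach} below shows that the bound is reached, except when $(d,q)=(5,4)$.

In that case we have a $[21,18,\geq 3]$ code over $\F_4$. The $21$ columns of a parity check matrix are pairwise independent in $\F_4^3$, so they represent all the points of $\P^2(\F_4)$. Three of them are collinear, which gives a word of weight $3$.
\end{proof}

\begin{prop}\label{reach}
If $1\leq d-2\leq\lceil q/2\rceil$, then some nonzero section of $\L_d$ has exactly $(d-1)q+2$ rational zeros.
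\end{prop}

\begin{proof}
Vanishing at $p$ imposes three linear conditions over $\F_q$, so some rational conic $C$ contains $p$. It is smooth. Indeed, a line over $\F_{q^2}$ through $p$ would contain $p^{\varphi^2}$ and $p^{\varphi^4}=p^\varphi$, and would therefore be rational.

Each of the $q+1$ rational points of $C$ lies on $q$ lines joining it to the others, and on one more rational line. The number of external lines is thus
\[
q^2+q+1-\tbinom{q+1}{2}-(q+1)=1+(q+1)\,\frac{q-2}{2}.
\]
Fix one of them. Each of the others meets it in one of its $q+1$ rational points, so one of these points lies on at least $\lceil q/2\rceil$ external lines, the fixed one included. The union of $C$ and $d-2$ of these concurrent lines has $(q+1)+(d-2)q+1$ rational points.
\end{proof}

\begin{rem}
The hypothesis $q\geq d-1$ only says that the stated minimum distance is positive. It covers every case treated in \cite{C}, as well as $(d,q)=(4,3)$ and $(5,4)$. The case $(5,5)$, handled in \cite{C} by an explicit quintic, needs no separate argument here.
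\end{rem}

\begin{thebibliography}{99}

\bibitem{C} A.~Couvreur. Construction of rational surfaces yielding good codes. \emph{Finite Fields Appl.} 17 (2011). arXiv:1008.2368.

\bibitem{CD} A.~Couvreur and I.~Duursma. Evaluation codes from smooth quadric surfaces and twisted Segre varieties. \emph{Des. Codes Cryptogr.} 66 (2013). arXiv:1101.4603.

\bibitem{D} M.~Datta. Remarks on second and third weights of projective Reed--Muller codes. arXiv:2406.07339.

\bibitem{Ha} S.~H. Hansen. Error-correcting codes from higher-dimensional varieties. \emph{Finite Fields Appl.} 7 (2001).

\bibitem{H} J.~W.~P. Hirschfeld. \emph{Projective Geometries over Finite Fields}. Second edition, Oxford University Press, 1998.

\bibitem{HK1} M.~Homma and S.~J. Kim. Around Sziklai's conjecture on the number of points of a plane curve over a finite field. \emph{Finite Fields Appl.} 15 (2009).

\bibitem{HK2} M.~Homma and S.~J. Kim. Sziklai's conjecture on the number of points of a plane curve over a finite field II. \emph{Contemp. Math.} 518 (2010), 225--234. arXiv:0907.1325.

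\bibitem{HK3} M.~Homma and S.~J. Kim. Sziklai's conjecture on the number of points of a plane curve over a finite field III. \emph{Finite Fields Appl.} 16 (2010).

\bibitem{KLP} T.~Kasami, S.~Lin and W.~W. Peterson. New generalizations of the Reed--Muller codes I: Primitive codes. \emph{IEEE Trans. Inform. Theory} 14 (1968).

\bibitem{LS} J.~Little and H.~Schenck. Codes from surfaces with small Picard number. arXiv:1803.00486.

\bibitem{S} B.~Segre. Le geometrie di Galois. \emph{Ann. Mat. Pura Appl.} (4) 48 (1959).

\end{thebibliography}

\end{document}
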